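\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
\LARGE\bf The switching element for a\\ strongly distance-regular graph
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\begin{center}\bf Abstract\end{center}
Let $\Gamma$ denote a distance-regular graph with diameter $d$, and let $\Gamma_d$ denote the graph obtained by joining the vertices at distance $d$. The graph $\Gamma$ is called {\em strongly distance-regular} whenever $\Gamma_d$ is strongly regular. Fiol conjectured that for $d\geq 4$ this happens only if $\Gamma$ is antipodal. We prove the conjecture for all $d\geq 6$. The cases $d=4,5$ remain open. Our argument treats the adjacency matrix of $\Gamma_d$ as a switching element, in the sense of Nomura and Terwilliger. We also show that $c_4\geq 2c_2$ for every distance-regular graph with $d\geq 6$ and $c_2>1$.
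\end{quote}

\section{Strongly distance-regular graphs}

We first fix some terms. Let $\Gamma$ denote a finite, connected, simple graph with distance function $\partial$ and diameter $d$. Write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$. The graph $\Gamma$ is {\em distance-regular} whenever
$p^h_{ij}=|\Gamma_i(x)\cap\Gamma_j(y)|$
depends only on $i$, $j$ and $h=\partial(x,y)$. The graph $\Gamma_d$ has the same vertices as $\Gamma$, with $x,y$ adjacent whenever $\partial(x,y)=d$. We call $\Gamma$ {\em antipodal} whenever $\Gamma_d$ is a disjoint union of cliques.

\begin{definition}\cite{F1,F2}\label{def:sdr}
A distance-regular graph $\Gamma$ is {\em strongly distance-regular} whenever $\Gamma_d$ is strongly regular. This means that there exist integers $\lambda,\mu$ such that $p^d_{dd}=\lambda$ and $p^h_{dd}=\mu$ for $1\leq h\leq d-1$. We allow $\mu=0$.
\end{definition}

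The antipodal graphs are the examples with $\mu=0$. There are further examples for $d=2,3$. These include the connected strongly regular graphs and the generalized hexagons of order $(s,s)$.

\begin{conjecture}[Fiol \cite{F2}]\label{conj}
A strongly distance-regular graph with diameter $d\geq 4$ is antipodal.
\end{conjecture}

This conjecture is among the open problems in the survey \cite[Section 18]{DKT}. For background on distance-regular graphs see \cite{BCN,DKT}. Fiol \cite{F1,F2} characterized the strongly distance-regular graphs in spectral terms. The work closest to ours is that of Brouwer and Fiol \cite{BF}, who expressed coincidences among the eigenvalues of $\Gamma_d$ as conditions on the intersection numbers. As far as we know, Conjecture \ref{conj} has not previously been proved for any diameter. Here is our main result.

\begin{theorem}\label{thm:main}
For a distance-regular graph $\Gamma$ with diameter $d\geq 6$, the following {\rm (i), (ii)} are equivalent.
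\begin{itemize}
\item[\rm (i)] $\Gamma$ is strongly distance-regular.
\item[\rm (ii)] $\Gamma$ is antipodal.
\end{itemize}
\end{theorem}

Our method does not settle $d=4$ or $d=5$.

Here is an outline of the argument. Nomura and Terwilliger \cite{NT} attached to a Leonard pair $A,A^*$ a polynomial $S$ in $A$, called the switching element. It carries a certain flag onto an opposite flag. For any distance-regular graph, the adjacency matrix of $\Gamma_d$ has the same property, even when no Leonard pair is present. If $\Gamma_d$ is strongly regular, then the inverse of this matrix is known, and it must carry the second flag back onto the first. In Sections 3 and 4 we use this observation to show that a counterexample with $d\geq6$ satisfies $c_{d-2}<2c_2$. In Section 5 we prove an inequality for general distance-regular graphs that forces $c_2=1$. In Section 6 we show that the counterexample is a generalized Moore geometry with $c_d=a_1+2$. In Sections 7--10 we exclude these geometries.

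The geometries in question were studied by Roos, van Zanten and Damerell \cite{RZ}. Fuglister \cite{Fug} showed that a generalized Moore geometry of valency at least $3$ has diameter at most $13$. Sections 7--10 overlap with this work and use its general method, which is to compare the multiplicities of conjugate eigenvalues and to reduce modulo primes. We claim no priority for the result of those sections. We prove it in full so that Theorem \ref{thm:main} does not depend on \cite{Fug,RZ}.

\section{The Bose--Mesner algebra}

From now on $\Gamma$ denotes a distance-regular graph with $n$ vertices and diameter $d\geq 3$. As usual put $c_i=p^i_{1,i-1}$, $a_i=p^i_{1i}$, $b_i=p^i_{1,i+1}$, $k_i=p^0_{ii}$ and $k=k_1$. The following facts are in \cite[Section 4.1]{BCN}. We have
\[
b_0>b_1\geq\cdots\geq b_{d-1}\geq1,\qquad 1=c_1\leq\cdots\leq c_d,\qquad k_hp^h_{ij}=k_jp^j_{ih}.
\]
Moreover $k_ib_i=k_{i+1}c_{i+1}$ for $i<d$, and for $i+j\leq d$,
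\begin{equation}\label{eq:p}
p^i_{i+j,j}=\frac{b_ib_{i+1}\cdots b_{i+j-1}}{c_1c_2\cdots c_j},\qquad
p^{i+j}_{ij}=\frac{c_{i+1}c_{i+2}\cdots c_{i+j}}{c_1c_2\cdots c_j}.
\end{equation}
For vertices $x,y$ at distance $i$, let $C(x,y)$, $A(x,y)$, $B(x,y)$ denote the sets of neighbors of $y$ at distance $i-1$, $i$, $i+1$ from $x$. These sets have sizes $c_i$, $a_i$, $b_i$.

Let $\{A_i\}_{i=0}^d$ denote the distance matrices, and put $A=A_1$. They satisfy $A_iA_j=\sum_hp^h_{ij}A_h$ and form a basis for the real Bose--Mesner algebra $\mathcal M$. Each $A_i$ is a polynomial in $A$ with rational coefficients, and $A$ has $d+1$ distinct eigenvalues. Define
\[
B_j=A_0+A_1+\cdots+A_j\qquad(0\leq j\leq d),\qquad B_{-1}=0.
\]
Thus $B_d$ is the all-ones matrix $J$. Comparing entries, we obtain
\begin{equation}\label{eq:B}
(kI-A)B_j=b_jA_j-c_{j+1}A_{j+1}\qquad(0\leq j\leq d-1).
\end{equation}

We will use two known results.

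\begin{lemma}{\rm\cite[Theorem 5.4.1]{BCN}}\label{lem:c3}
If $d\geq4$ and $c_2>1$, then $c_3\geq 3c_2/2$.
\end{lemma}

\begin{lemma}{\rm\cite{FH}, \cite[Section 6.5]{BCN}}\label{lem:FH}
For $d\geq5$ and $s\geq2$, no distance-regular graph of diameter $d$ has intersection array $\{s(s+1),s^2,\ldots,s^2;\,1,\ldots,1,s+1\}$. Equivalently, there is no generalized $2d$-gon of order $(s,s)$.
\end{lemma}

\section{The switching element}

\begin{definition}
By the {\em switching element} of $\Gamma$ we mean $S=A_d/k_d$. For $0\leq i\leq d$ define
\[
F_i={\rm Span}\{A_0,A_1,\ldots,A_i\},\qquad F'_i={\rm Span}\{A_d,A_{d-1},\ldots,A_{d-i}\}.
\]
\end{definition}

\begin{lemma}\label{lem:flag}
We have $SF_i=F'_i$ for $0\leq i\leq d$.
\end{lemma}

\begin{proof}
By the triangle inequality $p^h_{di}=0$ for $h<d-i$. By (\ref{eq:p}) we have $p^{d-i}_{di}\neq0$. The result follows by induction on $i$.
\end{proof}

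\begin{note}
If $\Gamma$ is $Q$-polynomial, then $S$ acts on the primary module as the switching element of the associated Leonard system \cite[Theorem 6.6]{NT}. In that case Lemma \ref{lem:flag} is the assertion $S[0^*]=[D^*]$ of \cite[Theorem 9.1]{NT}. We do not assume that $\Gamma$ is $Q$-polynomial.
\end{note}

In the rest of this section and in Section 4, assume that $\Gamma$ is strongly distance-regular. Abbreviate
\[
a=a_d,\qquad \tau=\lambda-\mu,\qquad N=k_d-\mu.
\]
We have $\mu=p^1_{dd}=k_da/k$. So $\Gamma$ is antipodal if and only if $a=0$. Definition \ref{def:sdr} can be written as
\begin{equation}\label{eq:quad}
(A_d-\tau I)A_d=NI+\mu J.
\end{equation}

\begin{lemma}\label{lem:below}
For $1\leq h,j\leq d$ with $h+j>d$,
\[
p^h_{dj}=\frac{ak_j}{k}+\tau\delta_{hj}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flag} there exists $Y\in F_{d-j}$ such that $A_j=A_dY$. By (\ref{eq:quad}),
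\[
(A_d-\tau I)A_j=NY+\mu JY\in F_{d-j}+\mathbb RJ.
\]
So the coefficient $p^h_{dj}-\tau\delta_{hj}$ of $A_h$ is the same for all $h>d-j$. We evaluate it at $h=d$. For $j<d$ it equals $k_jp^j_{dd}/k_d=k_j\mu/k_d$. For $j=d$ it equals $\lambda-\tau=\mu$. In both cases it equals $ak_j/k$.
\end{proof}

The next result says that $S$ sends a small ball to a multiple of the complement of a large ball.

\begin{theorem}\label{thm:ball}
For $0\leq j<d/2$ we have
\begin{equation}\label{eq:ball}
A_dB_j=\beta_j(J-B_{d-j-1}),
\end{equation}
where
\begin{equation}\label{eq:beta}
\beta_j=\frac{b_{d-1}b_{d-2}\cdots b_{d-j}}{c_1c_2\cdots c_j}=1+\frac ak(k_1+k_2+\cdots+k_j).
\end{equation}
\end{theorem}

\begin{proof}
The coefficient of $A_h$ in $A_dB_j$ is $\sum_{i\leq j}p^h_{di}$. This is zero for $h<d-j$. Assume $h\geq d-j$, so that $h>j$. By Lemma \ref{lem:below} the coefficient equals
\[
k_d-\sum_{i>j}p^h_{di}=k_d-\tau-\frac ak\sum_{i>j}k_i,
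\]
which does not depend on $h$. This gives (\ref{eq:ball}). To get the first expression in (\ref{eq:beta}), take $h=d-j$ and use (\ref{eq:p}). To get the second, take $h=d$ and use Lemma \ref{lem:below}.
\end{proof}

\section{The intersection numbers}

We now extract from Theorem \ref{thm:ball} some relations among the intersection numbers. For conditions of this kind see also \cite{BF}.

\begin{lemma}\label{lem:sym}
For $1\leq j\leq d/2-1$ we have $b_jc_j=b_{d-j}c_{d-j}$.
\end{lemma}

\begin{proof}
Put $\alpha_i=p^i_{d,d-i}$, and let $0\leq j\leq d/2-1$. Multiply (\ref{eq:ball}) by $A_d-\tau I$ and use (\ref{eq:quad}) to get
\[
NB_j+\beta_j(A_d-\tau I)B_{d-j-1}\in\mathbb RJ.
\]
Since $j+1\leq d-j-1$, the coefficient of $A_j$ on the left is $N-\beta_j\tau$, and the coefficient of $A_{j+1}$ is $\beta_j(\alpha_{j+1}-\tau)$. These are equal, so $N=\beta_j\alpha_{j+1}$. Hence $\alpha_j/\alpha_{j+1}=\beta_j/\beta_{j-1}$ for $j\geq1$. By (\ref{eq:p}) and (\ref{eq:beta}), the left side is $b_j/c_{d-j}$ and the right side is $b_{d-j}/c_j$.
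\end{proof}

\begin{lemma}\label{lem:array}
Assume $d\geq6$. Then
\[
b_{d-1}=a+1,\qquad b_1=(a+1)c_{d-1},\qquad b_{d-2}=c_2+ac_{d-1},\qquad b_2c_2=b_{d-2}c_{d-2}.
\]
\end{lemma}

\begin{proof}
The first equation is (\ref{eq:beta}) with $j=1$. The second and fourth follow from Lemma \ref{lem:sym}. By (\ref{eq:beta}) with $j=2$ we have $b_{d-1}b_{d-2}=(a+1)c_2+ab_1$. Dividing by $a+1$ gives the third.
\end{proof}

\begin{corollary}\label{cor:small}
Assume $d\geq6$ and $a\geq1$. Then $c_{d-2}<2c_2$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:array} and since $b_2\leq b_1$,
\[
ac_{d-1}c_{d-2}<b_{d-2}c_{d-2}=b_2c_2\leq(a+1)c_{d-1}c_2\leq 2ac_{d-1}c_2.\qedhere
\]
\end{proof}

\section{An inequality involving $c_2$ and $c_4$}

In this section $\Gamma$ is an arbitrary distance-regular graph. Our goal is the following result, in which the hypercubes attain equality.

\begin{theorem}\label{thm:c4}
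Assume $d\geq6$ and $c_2>1$. Then $c_4\geq2c_2$.
\end{theorem}

For $c_4>c_3$ this inequality is due to Koolen \cite{K}, and Lemma \ref{lem:K} below recovers his result. Our contribution is the case $c_4=c_3$. In the next three lemmas we assume
\begin{equation}\label{eq:contra}
d\geq6,\qquad c_2>1,\qquad c_4<2c_2.
\end{equation}
Abbreviate $c=c_2$ and $e=c_3$. By Lemma \ref{lem:c3} we have $c<e<2c$. For vertices $x,y$ at distance $4$ put $M(x,y)=\Gamma_2(x)\cap\Gamma_2(y)$. By (\ref{eq:p}) this set has size $ec_4/c$.

\begin{lemma}\label{lem:K}
Let $\partial(x,y)=4$. Then the following {\rm (i)--(iii)} hold.
\begin{itemize}
\item[\rm (i)] Any two vertices of $M(x,y)$ have a common neighbor in $C(y,x)$.
\item[\rm (ii)] $\partial(x',y')=2$ for all $x'\in C(y,x)$ and $y'\in C(x,y)$.
\item[\rm (iii)] $C(x',y)=C(x,y)$ for all $x'\in C(y,x)$. In particular $c_4=e$.
\end{itemize}
\end{lemma}

\begin{proof}
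(i): Each vertex of $M(x,y)$ has $c$ neighbors in $C(y,x)$, and $|C(y,x)|<2c$.

(ii): The sets $C(y,x')$ and $C(x,y')$ have size $e$ and lie in $M(x,y)$. They intersect because $|M(x,y)|<2e$.

(iii): The inclusion $C(x',y)\subseteq C(x,y)$ is clear. The reverse inclusion is (ii).
\end{proof}

Since $b_5>0$, there exists an infinite walk $x_0,x_1,x_2,\ldots$ in which any seven consecutive vertices form a shortest path. For $i\geq2$ put $L_i=M(x_{i-2},x_{i+2})$. Define
\[
m=|L_i|=e^2/c,\qquad g=m-e,\qquad h=2e-c.
\]
Since $c<e<2c$,
\begin{equation}\label{eq:gh}
g>0,\qquad h-g-c=\frac{(e-c)(2c-e)}{c}>0.
\end{equation}
For $i\geq3$, the vertices of $L_{i-1}$, $L_i$, $L_{i+1}$ are at distance $2$, $3$, $4$ from $x_{i-3}$, respectively. So these three sets are disjoint, and no edge joins $L_{i-1}$ to $L_{i+1}$.

\begin{lemma}\label{lem:reg}
For $i\geq2$, each vertex of $L_i$ has exactly $e$ neighbors in $L_{i+1}$, and each vertex of $L_{i+1}$ has exactly $e$ neighbors in $L_i$.
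\end{lemma}

\begin{proof}
Only the path $x_{i-2},\ldots,x_{i+3}$ is involved, and it may be reversed. So it suffices to prove the first assertion for $i=2$. Let $z\in L_2$, so that $\partial(z,x_5)=3$. Every neighbor of $z$ in $L_3$ lies in $C(x_5,z)$, which has size $e$. We show $C(x_5,z)\subseteq L_3$.

By Lemma \ref{lem:K}(i), the vertices $z,x_2$ have a common neighbor $x'\in C(x_4,x_0)$. We have $\partial(x',x_5)=4$. By Lemma \ref{lem:K}(iii),
\[
C(z,x_5)=C(x',x_5)=C(x_2,x_5).
\]
Let $y\in C(x_5,z)$, and let $w$ denote a common neighbor of $y,x_5$. Then $w\in C(z,x_5)$, so $\partial(x_2,w)=2$. It follows that $\partial(x_0,w)=4$, $x_1\in C(w,x_0)$ and $y\in C(x_0,w)$. By Lemma \ref{lem:K}(ii) we get $\partial(x_1,y)=2$. Thus $y\in L_3$.
\end{proof}

For $|i-j|=1$, let $P(i,j)$ denote the number of triples $(z,y,y')\in L_i\times L_j\times L_j$ such that $z,y'$ are adjacent and $y$ is adjacent to neither of them.

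\begin{lemma}\label{lem:P}
The following {\rm (i), (ii)} hold for $i\geq3$.
\begin{itemize}
\item[\rm (i)] $P(i-1,i)+P(i,i-1)\geq mgh$.
\item[\rm (ii)] $P(i-1,i)+P(i+1,i)<mgh$.
\end{itemize}
\end{lemma}

\begin{proof}
We will use the fact that distinct nonadjacent vertices have at most $c$ common neighbors.

(i): By Lemma \ref{lem:reg} there are $mg$ nonadjacent pairs $(z,y)\in L_{i-1}\times L_i$. Fix one. Consider the $e$ neighbors of $z$ in $L_i$ together with the $e$ neighbors of $y$ in $L_{i-1}$. At least $2e-c=h$ of these vertices are not common neighbors of $z,y$. Each such vertex contributes a triple to $P(i-1,i)$ or to $P(i,i-1)$.

(ii): Fix $y\in L_i$. For $y'\in L_i$, let $U(y')$ (resp.\ $W(y')$) denote the number of neighbors of $y'$ in $L_{i-1}$ (resp.\ $L_{i+1}$) that are not adjacent to $y$. Each of $L_{i-1}$, $L_{i+1}$ has exactly $g$ vertices not adjacent to $y$. Therefore $U,W\leq g$. Counting the paths of length two between these two sets of $g$ vertices, we get
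\begin{equation}\label{eq:UW}
\sum_{y'\in L_i}U(y')W(y')\leq cg^2.
\end{equation}
Suppose $y'$ is distinct from $y$ and not adjacent to $y$. Then $(e-U)+(e-W)\leq c$, so $U+W\geq h$. By this and $(g-U)(g-W)\geq0$,
\[
UW\geq g(U+W)-g^2\geq\frac{g(h-g)}{h}(U+W).
\]
By (\ref{eq:UW}) and (\ref{eq:gh}), the sum of $U+W$ over all such $y'$ is at most $cgh/(h-g)$, and this is less than $gh$. Now sum over the $m$ choices for $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c4}]
Suppose (\ref{eq:contra}) holds. By Lemma \ref{lem:P} we have $P(i+1,i)<P(i,i-1)$ for all $i\geq3$. This is impossible for a sequence of nonnegative integers.
\end{proof}

\section{The case $c_2=1$}

The following lemma belongs to the circle of ideas in Ivanov's diameter bound \cite{I}. We give a direct proof.

\begin{lemma}\label{lem:Iv}
Assume $d\geq4$, $c_4=1$ and $b_2=b_3$. Then $b_1=b_2$.
\end{lemma}

\begin{proof}
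We have $c_2=c_3=1$. Suppose $b_1>b_2$. We make three observations.
\begin{itemize}
\item[(a)] Let $\partial(x,y)=2$ and $w\in B(y,x)$. Then $C(x,y)\subseteq C(w,y)$ and $B(w,y)\subseteq B(x,y)$. Comparing sizes, both inclusions are equalities. So also $A(x,y)=A(w,y)$.
\item[(b)] Let $y_1,y_2\in\Gamma_2(x)$ be adjacent. Then $B(y_1,x)=B(y_2,x)$. Indeed, for $w\in B(y_1,x)$ we have $y_2\in A(w,y_1)$ by (a), so $\partial(w,y_2)=3$.
\item[(c)] Let $u,v,w$ be a shortest path. Then $w$ has a neighbor at distance $2$ from each of $u,v$. Indeed, any vertex of $B(v,w)\setminus B(u,w)$ will do, since $c_2=1$.
\end{itemize}
Take a shortest path $x_0,x_1,x_2,x_3$. By (c), $x_2$ has a neighbor $y$ at distance $2$ from $x_0$ and $x_1$. Since $c_3=1$ we have $\partial(y,x_3)=2$. By (c), $x_3$ has a neighbor $x_4$ at distance $2$ from $y$ and $x_2$. Let $q$ denote the common neighbor of $y,x_4$. Note that $q\neq x_2,x_3$ and $\partial(x_0,q)\leq3$.

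Suppose $\partial(x_1,x_4)=3$. Then $\partial(x_0,x_4)=4$ by (a). Now $x_3,q\in C(x_0,x_4)$, contradicting $c_4=1$. By this and $c_2=1$ we get $\partial(x_1,x_4)=2$.

The vertex $q$ has two neighbors $y,x_4$ in $\Gamma_2(x_1)$, so $\partial(x_1,q)\neq3$. Also $\partial(x_1,q)\neq1$, since $x_2$ is the only common neighbor of $x_1,y$. So the path $x_3,x_4,q,y$ lies in $\Gamma_2(x_1)$. By (b) we get $x_0\in B(x_3,x_1)=B(y,x_1)$. This contradicts $\partial(x_0,y)=2$.
\end{proof}

\begin{theorem}\label{thm:reduce}
Assume that $\Gamma$ is strongly distance-regular and not antipodal, with $d\geq6$. Then there exist positive integers $s,t$ with $st\geq2$ such that $\Gamma$ has intersection array
\begin{equation}\label{eq:GM}
\{s(t+1),st,\ldots,st;\;1,\ldots,1,s+1\}.
\end{equation}
\end{theorem}

\begin{proof}
We have $a\geq1$. By Corollary \ref{cor:small}, $c_4\leq c_{d-2}<2c_2$. So $c_2=1$ by Theorem \ref{thm:c4}, and therefore $c_{d-2}=1$. By Lemma \ref{lem:array},
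\[
b_1=(a+1)c_{d-1},\qquad b_2=b_{d-2}=1+ac_{d-1}.
\]
Thus $b_2=b_3$ and $c_4=1$. Lemma \ref{lem:Iv} gives $b_1=b_2$, so $c_{d-1}=1$. Hence $b_i=a+1$ for $1\leq i\leq d-1$.

Put $s=a_1+1$. Since $c_2=1$, the neighborhood of a vertex is a disjoint union of cliques of size $s$. So $k=s(t+1)$ for an integer $t$. Now $a+1=b_1=st$ and $c_d=k-a=s+1$.
\end{proof}

\section{The eigenvalues}

\begin{assumption}\label{ass}
Until the end of the proof of Lemma \ref{lem:d7}, assume that $d\geq6$ and that $\Gamma$ has the intersection array (\ref{eq:GM}), with $st\geq2$. Put
\[
b=st,\qquad \ve=\sqrt{s/t}.
\]
\end{assumption}

From here on $x,y,z$ denote scalars. Let $\theta\neq k$ denote an eigenvalue of $A$, and let $m(\theta)$ denote its multiplicity. For $X\in\mathcal M$, write $X(\theta)$ for the eigenvalue of $X$ on the corresponding eigenspace. Define
\[
y=\theta+1-s,\qquad x=\frac{y}{\sqrt b},\qquad \psi_j=b^{-j/2}B_j(\theta)\quad(0\leq j\leq d-1).
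\]
Note that $\psi_0=1$ and $k-\theta=b+1-y$. Put $\psi_{-1}=-\ve$ and $\psi_d=-\ve\psi_{d-1}$. By (\ref{eq:B}) and $B_d(\theta)=0$,
\begin{equation}\label{eq:rec}
x\psi_j=\psi_{j-1}+\psi_{j+1}\qquad(0\leq j\leq d-1).
\end{equation}
So the $d$ values of $x$ are the eigenvalues of the $d\times d$ tridiagonal matrix $H$ that has diagonal $(-\ve,0,\ldots,0,-\ve)$ and all sub- and superdiagonal entries $1$. These eigenvalues are simple, and $H$ commutes with reversal of the coordinates. Hence $\psi_{d-1-j}=\pm\psi_j$ for all $j$, with one fixed sign. We call it the {\em sign} of $x$.

\begin{lemma}\label{lem:eps}
We have $s<t$, and each $x$ satisfies $|x|<2$.
\end{lemma}

\begin{proof}
Each edge lies in a unique maximal clique, and each vertex lies in $t+1$ maximal cliques. So $A+(t+1)I$ is the Gram matrix of the rows of the vertex--clique incidence matrix. Therefore $\theta\geq-t-1$, which means that $H+(\ve+\ve^{-1})I$ is positive semidefinite. On the vector with coordinates $(-\ve)^{-j}$, its quadratic form takes the value $\ve^{2-2d}(\ve^{-1}-\ve)$. So $\ve\leq1$, and $\ve\neq1$ by Lemma \ref{lem:FH}. Since $\ve<1$, each of $2I\pm H$ is irreducibly diagonally dominant, and hence positive definite.
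\end{proof}

Define
\[
f_\pm(z)=z^{d+1}+\ve z^d\pm(\ve z+1).
\]
There exist polynomials $G_\pm$ such that, for $x=z+z^{-1}$,
\begin{align*}
f_+&=z^{(d+1)/2}G_+(x),& f_-&=z^{(d-1)/2}(z^2-1)G_-(x)&&(d\text{ odd}),\\
f_+&=z^{d/2}(z+1)G_+(x),& f_-&=z^{d/2}(z-1)G_-(x)&&(d\text{ even}).
\end{align*}
Each of $G_\pm$ has the form $P+\ve P_1$, where $P,P_1$ are monic with integer coefficients and $\deg P_1=\deg P-1$.

\begin{lemma}
The roots of $G_\pm$ are simple, and they are the values of $x$ that have sign $\pm$.
\end{lemma}

\begin{proof}
Write $x=z+z^{-1}$, where $z\neq\pm1$ by Lemma \ref{lem:eps}. By (\ref{eq:rec}),
\[
(z-z^{-1})\psi_j=z^j(z+\ve)-z^{-j}(z^{-1}+\ve).
\]
So the condition $\psi_{d-1-j}=\pm\psi_j$ gives $f_\pm(z)=0$. The result follows since $G_+G_-$ has degree $d$.
\end{proof}

From now on, a {\em root} means a root of $G_+$ or $G_-$. For a root $x$ put $\sigma(x)=\sum_{j=0}^{d-1}\psi_j^2$.

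\begin{lemma}\label{lem:mult}
For each root $x$,
\begin{align}
m(\theta)(b+1-y)\,\sigma(x)&=nk,\label{eq:m}\\
(4-x^2)\,\sigma(x)&=2\bigl(d+1+d\ve x+(d-1)\ve^2\bigr).\label{eq:sigma}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{eq:B}), for $0\leq i,j\leq d-1$ the trace of $(kI-A)B_iB_j$ is $\delta_{ij}nk_jb_j=\delta_{ij}nkb^j$. Thus
\[
\sum_{\theta\neq k}m(\theta)(k-\theta)\psi_i\psi_j=\delta_{ij}nk.
\]
So the $d\times d$ matrix with entries $\sqrt{m(\theta)(k-\theta)/(nk)}\,\psi_j$ is orthogonal. This gives (\ref{eq:m}).

By (\ref{eq:rec}), the scalar $E=\psi_j^2-\psi_{j-1}\psi_{j+1}$ does not depend on $j$. Taking $j=0$ we get $E=1+\ve x+\ve^2$. Squaring (\ref{eq:rec}) gives
\[
\psi_{j+1}^2-2\psi_j^2+\psi_{j-1}^2=(x^2-4)\psi_j^2+2E.
\]
Sum this over $0\leq j\leq d-1$. Since $\psi_{d-1}^2=1$, the left side sums to $2(\ve^2-1)$. This gives (\ref{eq:sigma}).
\end{proof}

\section{Conjugate eigenvalues}

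Each $y$ is an algebraic integer. Conjugate eigenvalues of $A$ have equal multiplicities.

\begin{lemma}\label{lem:conj}
The following {\rm (i)--(iv)} hold.
\begin{itemize}
\item[\rm (i)] Each $y$ has degree at most $2$ over $\Q$.
\item[\rm (ii)] If $y$ is irrational then $y^2$ is irrational.
\item[\rm (iii)] Conjugate values of $y$ give roots of the same sign.
\item[\rm (iv)] If $d$ is even then $b$ is a square, so $\ve\in\Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $L=(d+1)t+(d-1)s$. By Lemma \ref{lem:mult}, $y$ and its conjugates are zeros of the polynomial
\[
2s\,m(\theta)(b+1-T)(dT+L)-nk(4b-T^2)\in\Q[T].
\]
Its value at $T=b+1$ is $nk(b-1)^2\neq0$. This gives (i).

Suppose $y$ is irrational and $y^2$ is rational. Then both $\pm y$ are zeros of the polynomial, so its linear coefficient vanishes. This means $d(b+1)=L$. However $d(b+1)-L=1-t\neq0$ for $s=1$, and $db\geq2dt>L$ for $s\geq2$. This gives (ii).

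We have $A_d(\theta)=-B_{d-1}(\theta)=\mp b^{(d-1)/2}$, where $\pm$ is the sign of $x$. Since $A_d$ has trace zero, $k_d$ is an integer multiple of $b^{(d-1)/2}$. So $b^{(d-1)/2}\in\Q$, which gives (iv). Part (iii) follows because $A_d$ is a rational polynomial in $A$.
\end{proof}

\begin{definition}
Suppose $y$ is irrational, with conjugate $y'$. We call $\{x,x'\}$ a {\em pair}, where $x'=y'/\sqrt b$.
\end{definition}

For each prime $p$ fix an embedding $\overline\Q\to\overline\Q_p$. Let $\nu_p$ denote the resulting valuation, with $\nu_p(p)=1$. By Lemma \ref{lem:conj}(i), every nonzero root $x$ satisfies
\begin{equation}\label{eq:half}
\nu_p(x)\in\tfrac12\mathbb Z.
\end{equation}
We call a root $x$ {\em $p$-exceptional} whenever $\nu_p(x)<0$. If $\nu_p(\ve)\geq0$ there is no such root. If $\nu_p(\ve)<0$, then $G_\pm/\ve$ reduces to $P_1$ modulo the maximal ideal. So in this case each of $G_\pm$ has exactly one $p$-exceptional root, and this root has valuation $\nu_p(\ve)$.

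\begin{lemma}\label{lem:exc}
Let $\{x,x'\}$ denote a pair in which $x$ is $p$-exceptional. Then the following {\rm (i)--(iii)} hold.
\begin{itemize}
\item[\rm (i)] $y,y'\in\Q_p$.
\item[\rm (ii)] $\nu_p(\sigma(x'))\geq0$.
\item[\rm (iii)] If $p$ is odd, then $-\nu_p(\ve)\leq\nu_p(d-1)$. In particular $p$ divides $d-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta=-\nu_p(\ve)>0$. By Lemma \ref{lem:conj}(iii) we have $\nu_p(x')\geq0$.

(i): The scalars $y,y'$ have different valuations, so they are not conjugate over $\Q_p$.

(ii): We have $\nu_p(4-x^2)=-2\delta$, so $\nu_p(\sigma(x))\geq0$ by (\ref{eq:sigma}). The prime $p$ divides $t$, so $\nu_p(y')>0$ and $b+1-y'$ is a unit. By (\ref{eq:m}) we have $(b+1-y')\sigma(x')=(b+1-y)\sigma(x)$. The result follows.

(iii): By (ii) and (\ref{eq:sigma}), the scalar $d+1+d\ve x'+(d-1)\ve^2$ has nonnegative valuation. Hence $\nu_p(d-1)-2\delta\geq-\delta$.
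\end{proof}

\begin{lemma}\label{lem:kron}
Let $\{x,x'\}$ denote a pair that contains no $p$-exceptional root for any prime $p$. Write $x=z+z^{-1}$. Then one of the following holds.
\begin{itemize}
\item[\rm (i)] $x^2=(3\pm\sqrt5)/2$ and $z^{10}=1$.
\item[\rm (ii)] $x^2=2\pm\sqrt3$ and $z^{12}=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:conj}(ii), the numbers $x^2,x'^2$ are conjugate quadratic irrationals. By assumption they are algebraic integers, and by Lemma \ref{lem:eps} they lie in $(0,4)$. By Kronecker's theorem $z^2$ is a root of unity of order $5$, $8$, $10$ or $12$. Accordingly $x^2$ is $(3\pm\sqrt5)/2$, $2\pm\sqrt2$, $(5\pm\sqrt5)/2$ or $2\pm\sqrt3$. The norm of $x^2$ is $(yy'/b)^2$, a rational square. This excludes the second and third cases.
\end{proof}

\section{Reduction modulo $2$}

In this section and the next, $\nu=\nu_2$, and $\equiv$ denotes congruence modulo the maximal ideal of $\nu$ unless another modulus is given. Define
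\[
\ell=\begin{cases}d+1&\text{if }\nu(\ve)>0,\\ d&\text{if }\nu(\ve)=0,\\ d-1&\text{if }\nu(\ve)<0.\end{cases}
\]
If $\nu(\ve)=0$ then $\ve\equiv1$, because $\ve^2\in\Q$. So in the three cases we have, respectively,
\begin{equation}\label{eq:red}
f_\pm\equiv z^\ell+1,\qquad f_\pm\equiv(z+1)(z^\ell+1),\qquad f_\pm/\ve\equiv z(z^\ell+1).
\end{equation}
Write $\ell=2^jr$ with $r$ odd. For an integer $x_0$, let $\Sigma_\pm(x_0)$ denote the sum of $\nu(x-x_0)$ over the roots $x\equiv x_0$ of $G_\pm$. Allowing for the $2$-exceptional root, we have
\begin{equation}\label{eq:Sigma}
\Sigma_\pm(x_0)=\nu(G_\pm(x_0))-\min\{0,\nu(\ve)\}.
\end{equation}

\begin{lemma}\label{lem:r}
We have $r\in\{1,3,5\}$. If $r=3$, then each of $G_\pm$ has exactly $2^j$ roots $x\equiv1$. If $r=5$, then each of $G_\pm$ has $2^{j+1}$ roots for which the residue of $x^2$ is not in $\mathbb F_2$; for these roots $y\notin\Q_2$.
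\end{lemma}

\begin{proof}
Assume $r>1$, and let $\zeta$ denote a primitive $r$th root of unity. By (\ref{eq:red}), each of $G_\pm$ has exactly $2^j$ roots $x\equiv\zeta+\zeta^{-1}$. Since $x^2\in\Q(y)$, the residue of $x^2$ lies in $\mathbb F_4$. So the residue of $\zeta+\zeta^{-1}$ lies in $\mathbb F_4$, which forces $\zeta^4=\zeta^{\pm1}$. Thus $r=3$ or $r=5$. For $r=3$ this residue is $1$. For $r=5$, both elements of $\mathbb F_4\setminus\mathbb F_2$ occur as $\zeta$ varies.
\end{proof}

\begin{lemma}\label{lem:j}
We have $j\leq2$.
\end{lemma}

\begin{proof}
Suppose $j\geq3$. By (\ref{eq:red}), each of $G_\pm$ has $2^{j-1}\geq4$ roots $x\equiv0$. So $\Sigma_\pm(0)\geq2$ by (\ref{eq:half}). We now evaluate $f_\pm$ at $\mathrm i=\sqrt{-1}$ and use (\ref{eq:Sigma}).

If $\ell=d+1$ then $f_+(\mathrm i)=2$, and if $\ell=d-1$ then $f_+(\mathrm i)=2\ve\mathrm i$. In both cases $\Sigma_+(0)=1$. If $\ell=d$ then $f_\pm(\mathrm i)=(\mathrm i\pm1)(1\pm\ve)$, so $\Sigma_\pm(0)=\nu(1\pm\ve)$. Here $\ve$ is a rational $2$-adic unit by Lemma \ref{lem:conj}(iv), so one of these two valuations is $1$. In each case we have a contradiction.
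\end{proof}

\begin{lemma}\label{lem:r3}
Assume $r=3$ and $j\geq1$. Then $\Sigma_+(-1)\leq1$ or $\Sigma_-(-1)\leq1$.
\end{lemma}

\begin{proof}
Let $\zeta$ denote a primitive cube root of unity. Then $\nu(G_\pm(-1))=\nu(f_\pm(\zeta))$.

If $\ell=d$ then $f_\pm(\zeta)=(\zeta\pm1)(1\pm\ve)$, and we conclude as in the previous proof. If $\ell=d+1$ then $f_+(\zeta)=2-\ve$ and $f_-(\zeta)=\ve(\zeta^{-1}-\zeta)$. If $\ell=d-1$ then $f_+(\zeta)=\ve\zeta(2-\ve^{-1})$ and $f_-(\zeta)=\zeta^2-1$. In these last two cases (\ref{eq:Sigma}) gives $\Sigma_-(-1)=|\nu(\ve)|$. If this exceeds $1$, then $\Sigma_+(-1)=1$.
\end{proof}

\begin{lemma}\label{lem:ell}
Either $d=6$ and $\ell\in\{5,6\}$, or $d=7$ and $\nu(\ve)<0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:r} and \ref{lem:j}, and since $d\geq6$, we have $\ell\in\{5,6,10,12,20\}$. It suffices to exclude the last three values, so assume $\ell\in\{10,12,20\}$.

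We first find four roots of the same sign with $y\notin\Q_2$. For $\ell=10,20$ these are given by Lemma \ref{lem:r}. For $\ell=12$, choose a sign with $\Sigma_\pm(-1)\leq1$ and take the four roots $x\equiv1$ of that sign. Each lies in $\Q_2(y,\sqrt b)$. So $\nu(x+1)\geq1/4$, and $\nu(x+1)\geq1/2$ if $y\in\Q_2$. Hence $y\notin\Q_2$ for all four.

These four roots belong to at least two different pairs. By Lemma \ref{lem:exc}(i), neither pair contains a $2$-exceptional root. We have
\[
d-1\in\{8,9,10,11,12,18,19,20\},
\]
so $d-1$ has at most one odd prime divisor $p$. There is at most one $p$-exceptional root of the given sign. By Lemma \ref{lem:exc}(iii), one of our four roots $x=z+z^{-1}$ satisfies the hypothesis of Lemma \ref{lem:kron}.

The residue of $(3\pm\sqrt5)/2$ is not in $\mathbb F_2$, and $2\pm\sqrt3\equiv1$. So $z^{10}=1$ if $\ell=10,20$, and $z^{12}=-1$ if $\ell=12$. Thus $e:=z^\ell\in\{1,-1\}$. Let $\kappa\in\{1,-1\}$ denote the sign of $x$. The equation $f_\pm(z)=0$ becomes
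\[
\begin{array}{c|c}
\ell&\text{equation}\\ \hline
d+1&e+\kappa+\ve(ez^{-1}+\kappa z)=0\\
d&(e+\kappa\ve)(z+\kappa e)=0\\
d-1&\ve(e+\kappa)+ez+\kappa z^{-1}=0
\end{array}
\]
The middle equation is impossible, since $\ve<1$ and $z\neq\pm1$. In the other two, $e=-\kappa$ gives $z^2=1$. If $e=\kappa$ then $x=-2/\ve$ or $x=-2\ve$, so $x^2\in\Q$. This contradicts Lemma \ref{lem:kron}.
\end{proof}

\section{The diameters $6$ and $7$}

\begin{lemma}\label{lem:d6}
We have $d\neq6$.
\end{lemma}

\begin{proof}
Suppose $d=6$, so that $\sqrt b,\ve\in\Q$. Put
\[
g_\eta(x)=x^3+x^2-2x-1+\eta(x^2+x-1).
\]
Then $G_-(x)=g_\ve(x)$ and $G_+(-x)=-g_{-\ve}(x)$. If $\ell=5$, then both cubics have an irrational root by Lemma \ref{lem:r}. If $\ell=6$, then at least one of them does. Indeed, two rational roots $x\equiv1$ would give $\Sigma_\pm(-1)\geq2$, and by Lemma \ref{lem:r3} this fails for some sign.

Let $\eta\in\{\ve,-\ve\}$ be such that $g_\eta$ has an irrational root. By Lemma \ref{lem:conj}(i), it also has a rational root $x_0$, and only one. Write $x_0=-1+w/q$, where $w,q$ are coprime integers and $q>0$. Solving $g_\eta(x_0)=0$ gives
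\[
\eta=1-\frac wq+\frac{wq}{F},\qquad F=w^2-wq-q^2.
\]
The integer $F$ is odd and coprime to $wq$. Let $p$ denote a prime divisor of $F$. Then $\nu_p(\eta)=-\nu_p(F)<0$ and $\nu_p(x_0)\geq0$. So the $p$-exceptional root belongs to a pair. By Lemma \ref{lem:exc}(iii) we get $F\in\{\pm1,\pm5\}$.

Since $|x_0|<2$ and $|\eta|<1$, we have $-q<w<3q$ and $|w|q<3|F|\leq15$. If $q\geq5$ then $|w|\leq2$, so $|F|\geq11$. Hence $q\leq4$, and the possibilities are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccccc}
q&1&1&1&2&2&2&3&3&3&4\\
w&0&1&2&-1&1&3&-2&-1&4&-3\\ \hline
\eta&1&-1&1&\frac72&\frac1{10}&-\frac{13}2&-\frac{13}3&\frac{29}{15}&-\frac{41}{15}&-\frac{13}{20}
\end{array}
\]
Therefore $\eta\in\{1/10,-13/20\}$. In particular $\nu(\ve)<0$, so $\ell=5$. Now the same argument applies to $-\eta$ and gives $-\eta\in\{1/10,-13/20\}$. This is a contradiction.
\end{proof}

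\begin{lemma}\label{lem:d7}
We have $d\neq7$.
\end{lemma}

\begin{proof}
Suppose $d=7$. By Lemma \ref{lem:ell} we have $\nu(\ve)<0$ and $\ell=6$. Here
\[
G_+=x^4-4x^2+2+\ve x(x^2-3),\qquad G_-=x^3-2x+\ve(x^2-1).
\]

We claim that no pair contains a $3$-exceptional root. Suppose $\{x,x'\}$ is a pair with $x$ being $3$-exceptional, and put $\delta=-\nu_3(\ve)$. By Lemma \ref{lem:exc}(iii) we have $0<\delta\leq1$.

First assume the sign is $+$. The equation $G_+(x')=0$ gives $\nu_3(x')>0$, and then $\nu_3\bigl(x'(x'^2-3)\bigr)=\delta$. But this valuation is at least $3/2$ by (\ref{eq:half}), a contradiction.

Next assume the sign is $-$. The equation $G_-(x')=0$ gives $\nu_3(x'^2-1)>0$. For the root $x'$ we have $\psi_3=0$ and $x'\psi_2=\psi_1=x'+\ve$. Hence
\[
\sigma(x')=2\bigl(1+(x'+\ve)^2(1+x'^{-2})\bigr).
\]
This has $3$-adic valuation $-2\delta$, contradicting Lemma \ref{lem:exc}(ii). The claim is proved.

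By Lemma \ref{lem:r} there are roots $x_1\equiv1$ of $G_-$ and $x_2\equiv1$ of $G_+$. From their equations,
\begin{equation}\label{eq:13}
\nu(x_1^2-1)=-\nu(\ve)=\nu(x_2^2-3).
\end{equation}
Suppose the corresponding $y_1,y_2$ are both in $\Q_2$. Then $x_1^2,x_2^2$ are units in $\mathbb Z_2$ whose ratio is a square, so they are congruent modulo $8$. Then one side of (\ref{eq:13}) is $1$ and the other is at least $2$, a contradiction.

So there is a root $x\equiv1$ with $y\notin\Q_2$. By Lemma \ref{lem:exc} and the claim, its pair satisfies the hypothesis of Lemma \ref{lem:kron}. Since $x\equiv1$, we get $x^2=2\pm\sqrt3$. If $G_-(x)=0$ then $\ve^2=3/2$, contrary to Lemma \ref{lem:eps}. So $G_+(x)=0$, and this gives $\ve^2=1/2$. Now $b=2s^2$. For each root of $G_-$, the scalar $T=y/s$ satisfies
\[
T^3+T^2-4T-2=0.
\]
This cubic is irreducible over $\Q$, contradicting Lemma \ref{lem:conj}(i).
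\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(ii)$\Rightarrow$(i): Definition \ref{def:sdr} holds with $\mu=0$.

(i)$\Rightarrow$(ii): Suppose $\Gamma$ is not antipodal. By Theorem \ref{thm:reduce} it satisfies Assumption \ref{ass}. So $d\in\{6,7\}$ by Lemma \ref{lem:ell}. This contradicts Lemmas \ref{lem:d6} and \ref{lem:d7}.
\end{proof}

Recall that $\Gamma$ is {\em primitive} whenever its distance-$i$ graph is connected for $1\leq i\leq d$.

\begin{corollary}\label{cor:four}
The switching element of a primitive distance-regular graph with $d\geq6$ has at least four distinct eigenvalues.
\end{corollary}

\begin{proof}
The graph $\Gamma_d$ is connected, regular and not complete. If it had at most three distinct eigenvalues, then it would be strongly regular. By Theorem \ref{thm:main} it would then be a disjoint union of cliques, a contradiction.
\end{proof}

\section{Open problems}

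In Corollary \ref{cor:small} we used the relation $b_2c_2=b_{d-2}c_{d-2}$. This relation is empty for $d=4$, and Lemma \ref{lem:sym} does not provide it for $d=5$. What remains of Conjecture \ref{conj} is the following problem.

\begin{problem}
Decide whether there exists a strongly distance-regular graph with $d\in\{4,5\}$ and $a_d\geq1$. By Theorem \ref{thm:ball} and Lemma \ref{lem:sym}, such a graph satisfies
\[
b_{d-1}=a_d+1,\qquad b_1=b_{d-1}c_{d-1}.
\]
For $d=4$ these are the conditions found in \cite{BF}. For $d=5$ the graph also satisfies $b_3=c_2+a_5c_4$.
\end{problem}

\begin{problem}
For a primitive distance-regular graph, decide whether the diameter is bounded in terms of the number of distinct eigenvalues of the switching element.
\end{problem}

\begin{problem}
Decide whether Theorem \ref{thm:c4} holds for $d=4,5$.
\end{problem}

\noindent{\bf Keywords.} Distance-regular graph, strongly regular graph, antipodal graph, switching element, generalized Moore geometry.

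\noindent{\bf 2020 Mathematics Subject Classification.} 05E30, 05C50, 51E12.

\end{document}
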